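\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\gX}{\mathfrak X}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gJ}{\mathfrak J}
\newcommand{\bs}{\sigma_{\rm bs}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Jost functions of finitely perturbed periodic Jacobi operators on the half-lattice: a short proof of the inverse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Iantchenko and Korotyaev that the finitely supported perturbations of a periodic Jacobi operator on the half-lattice correspond bijectively to an explicit class of Jost functions. Uniqueness and reconstruction follow from the Euclidean algorithm, and the characterization follows from one Cauchy integral. The class as originally printed lacks a normalization and omits some Jost functions. We correct both points.
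\end{abstract}

\section{Introduction}

Let $J=J^0+V$ be the Jacobi operator on $\ell^2(\N)$, $\N=\{1,2,\dots\}$, associated with the equation
\begin{equation}\label{eq}
a_{n-1}y_{n-1}+a_ny_{n+1}+b_ny_n=\la y_n,\qquad n\ge1,
\end{equation}
and the boundary condition $y_0=0$. Here $a_n=a_n^0+u_n>0$ and $b_n=b_n^0+v_n\in\R$. The coefficients $a_n^0>0$, $b_n^0\in\R$ of $J^0$ have period $q\ge2$, with $a_1^0\cdots a_q^0=1$, and we put $a_0=a_0^0=a_q^0$. The perturbation $(u,v)$ is finitely supported. It belongs to the class $\gX_\nu$ if the last nonzero entry of
\[
(v_1,u_1,v_2,u_2,\dots)
\]
stands in position $\nu$. We write $\nu=2p$ or $\nu=2p-1$, so that $u_n=v_n=0$ for $n>p$.

Let $\vt_n(\la),\vp_n(\la)$ solve the unperturbed equation with $\vt_0=\vp_1=1$, $\vt_1=\vp_0=0$, and put
\[
\Delta=\tfrac12(\vp_{q+1}+\vt_q),\qquad \phi=\tfrac12(\vp_{q+1}-\vt_q).
\]
As in \cite{IK}, all gaps are assumed open. Thus $\sigma=\{x\in\R:|\Delta(x)|\le1\}$ consists of $q$ disjoint bands, and $\R\setminus\sigma$ consists of the gaps $\gamma_0,\dots,\gamma_q$, numbered from left to right. On $\Gamma=\C\setminus\sigma$ we fix the branch $s=\sqrt{\Delta^2-1}$ for which $(-1)^{q-j}s<0$ on $\gamma_j$. The Weyl functions and the Bloch solution are
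\[
m_\pm=\frac{\phi\pm s}{\vp_q},\qquad \psi_n=\vt_n+m_+\vp_n .
\]
Let $\vt_n^+,\vp_n^+$, $n\ge0$, be the solutions of \eqref{eq} that equal $\vt_n,\vp_n$ for $n>p$. They are real polynomials in $\la$. The Jost solution is $f_n^+=\vt_n^++m_+\vp_n^+$, and $f_0^+$ is the \emph{Jost function}.

To describe the Jost functions, take real polynomials $P_1$ and $P_2\not\equiv0$ without common zeros, and put
\begin{equation}\label{F}
\begin{gathered}
f=P_1+m_+P_2,\qquad f_-=P_1+m_-P_2,\\
F=\vp_qff_-=\vp_qP_1^2+2\phi P_1P_2-\vt_{q+1}P_2^2 .
\end{gathered}
\end{equation}
Since $m_+$ is not rational, $f$ determines $P_1$ and $P_2$. The \emph{bound states} of $f$ are the points of the set
\[
\bs(f)=\{\la\in\Gamma:\ m_+(\la)=h(\la)\},\qquad h=-P_1/P_2,
\]
where both sides of the equation take values in $\C\cup\{\infty\}$. In other words, they are the zeros of $f$ in $\Gamma$ together with the poles of $m_+$ at which $P_2$ vanishes. A dot denotes the derivative in $\la$.

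\begin{definition}\label{def}
The class $\gC_\nu$ consists of the functions $f$ of the form \eqref{F}, with $\deg P_2=\nu-1$, such that
\begin{itemize}
\item[\rm(a)] $f(\la)$ has a finite limit $c>0$ as $\la\to\infty$ in $\Gamma$;
\item[\rm(b)] each $r\in\bs(f)$ lies in some gap $\gamma_j$, and $(-1)^{q-j}\dot F(r)<0$.
\end{itemize}
To $f\in\gC_\nu$ we attach the positive measure
\begin{equation}\label{rho}
d\rho_f=\frac{\sqrt{1-\Delta^2(x)}}{\pi a_0|F(x)|}\,\chi_\sigma(x)\,dx+\sum_{r\in\bs(f)}\frac{2s(r)}{a_0\dot F(r)}\,\delta_r ,
\end{equation}
and we put $\gJ_\nu=\{f\in\gC_\nu:\rho_f(\R)=1\}$.
\end{definition}

The measure $\rho_f$ is finite by Lemma \ref{cauchy}. As $\rho_{tf}=t^{-2}\rho_f$ for $t>0$, each $f\in\gC_\nu$ has exactly one positive multiple in $\gJ_\nu$, namely $\rho_f(\R)^{1/2}f$.

\begin{theorem}\label{main}
For every $\nu\ge1$ the mapping $\mathscr F:(u,v)\mapsto f_0^+$ is a bijection of $\gX_\nu$ onto $\gJ_\nu$. Its inverse is computed as follows. Given $f=P_1+m_+P_2\in\gJ_\nu$, let $\pi_{p+2}$ and $\pi_{p+1}$ be the monic multiples of
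\begin{equation}\label{Wn}
W_n=P_1\vp_n-P_2\vt_n
\end{equation}
for $n=p+2$ and $n=p+1$. The Euclidean algorithm for this pair, written with monic $\pi_n$, reads
\begin{equation}\label{euclid}
\pi_{n+1}=(\la-b_n)\pi_n-a_{n-1}^2\pi_{n-1},\qquad n=p+1,p,\dots,1,\qquad \pi_0=0,
\end{equation}
and so it produces $a_1,\dots,a_p$ and $b_1,\dots,b_p$.
\end{theorem}

\noindent{\bf Remark.} 1) This is the main result of Iantchenko and Korotyaev \cite[Theorem 1.3]{IK}, with the target class corrected. Their class, which we call $\gJ_\nu^*$, has two defects.
\begin{itemize}
\item It is invariant under $f\mapsto tf$, $t>0$, whereas $tf_0^+$ is a Jost function only for $t=1$. Some normalization is therefore necessary.
\item It omits those Jost functions that vanish at an antibound state of $J^0$, and such Jost functions exist.
\end{itemize}
In Section \ref{comp} we show that there is no other difference, apart from a convention for $\nu=1$. In particular $\gJ_\nu^*\subset\gC_\nu$, so every function admitted in \cite{IK} is, after normalization, the Jost function of exactly one $(u,v)\in\gX_\nu$.

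2) For $f=f_0^+$ the measure $\rho_f$ is the spectral measure of $J$ (Lemma \ref{direct}). By \eqref{rho}, $J$ is therefore determined by its eigenvalues and the zeros of $F$. This is the uniqueness statement for the inverse resonance problem, cf.\ \cite{IK,Ko2}.

\medskip
\noindent{\bf Historical remarks.} For a constant background the subject goes back to the Bernstein--Szeg\H o weights \cite[Section 2.6]{Sz}. Bound states were included by Geronimo and Case \cite{GC} and by Damanik and Simon \cite{DS}. Geronimo and Iliev \cite[Theorem 2.1]{GI} gave a proof by residues, and Korotyaev and Leonova \cite{KL} gave one based on finite Jacobi matrices.

For a periodic background, the spectral measures of finite perturbations were studied by Geronimo and Van Assche \cite{GVA}, and Bernstein--Szeg\H o polynomials on several intervals by Peherstorfer \cite{Pe}. The proof in \cite{IK} uses the quasi-momentum, transformation operators, the Gel'fand--Levitan--Marchenko equation and Khanmamedov's characterization of scattering data. Kozhan characterized the spectral measures, which have the form \eqref{rho}, and the resonances of eventually periodic operators. He did so first through matrix-valued spectral theory \cite{Ko1}, and then more simply by classifying the Weyl functions on the Riemann surface \cite{Ko2}. In his theorems the background ranges over the isospectral torus, while here it is prescribed.

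The idea of writing down the orthonormal polynomials of high degree and checking them by a contour integral is the classical Bernstein--Szeg\H o one, and the closest model for our argument is \cite{GI}. Recovering a Jacobi matrix from two consecutive polynomials is also classical, see Wendroff \cite{W}. Our contribution is to apply these ideas directly to the pair $(P_1,P_2)$. The polynomials \eqref{Wn} satisfy the recurrence of the given $J^0$ by construction, so the background never has to be identified. The equation $m_+=h$ treats both kinds of bound states at once. No scattering theory, function theory on the Riemann surface or theory of the isospectral torus is needed.

\medskip
\noindent{\bf Plan of the paper.} Section \ref{dir} contains the Cauchy formula and shows that $\mathscr F$ maps $\gX_\nu$ into $\gJ_\nu$. Section \ref{inv} completes the proof of Theorem \ref{main}. Section \ref{comp}, which is not used in that proof, compares $\gJ_\nu$ with $\gJ_\nu^*$.

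\section{Direct problem}\label{dir}

\subsection{Standard facts and the unperturbed operator}

We use only the following textbook facts, see \cite[Chapters 1, 2, 7]{T}.

Let $J$ be a bounded Jacobi operator and let $(e_n)$ be the standard basis. The Wronskian $a_n(y_nz_{n+1}-y_{n+1}z_n)$ of two solutions of \eqref{eq} does not depend on $n$. Let $\Phi_n$ be the solution with $\Phi_0=0$, $\Phi_1=1$. Then $\Phi_n=\la^{n-1}/(a_1\cdots a_{n-1})+\cdots$, and $\Phi_1,\Phi_2,\dots$ are the orthonormal polynomials of the spectral measure $\rho$ of $J$ at $e_1$. Every probability measure with compact infinite support is the spectral measure of exactly one such $J$.

If $\la\notin\R$ and $y$ is a square summable solution of \eqref{eq}, then $(\la-J)(y_n)_1^\infty=a_0y_0e_1$. Hence $y_n=a_0y_0\langle(\la-J)^{-1}e_1,e_n\rangle$, and the Neumann series gives the second of the formulas
\begin{equation}\label{weyl}
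y_1=a_0y_0\int\frac{d\rho(x)}{\la-x},\qquad
y_n=y_0\,\frac{a_0\cdots a_{n-1}}{\la^{n}}\bigl(1+O(\la^{-1})\bigr)\quad\text{as }\la\to\infty .
\end{equation}

For the periodic operator $J^0$, the polynomial
\[
s^2=\Delta^2-1=\phi^2+\vp_q\vt_{q+1}
\]
has simple zeros, which are the band edges. The zeros of $\vp_q$ are simple and lie in the closures of the finite gaps. For $\la\notin\R$ the sequence $\psi$ is square summable. Thus \eqref{weyl} applies to $J^0$ and $\psi$, and in particular $\Im m_+<0$ for $\Im\la>0$. At an interior point $x$ of a band we therefore have
\begin{equation}\label{bv}
m_+(x-i0)=m_-(x+i0)=\overline{m_+(x+i0)},\qquad
\Im m_+(x+i0)=-\frac{\sqrt{1-\Delta^2(x)}}{|\vp_q(x)|}.
\end{equation}

The next lemma serves for both the direct and the inverse problem.

\begin{lemma}\label{cauchy}
Let $f$ be as in \eqref{F}. Let $g=Q_1+m_+Q_2$ with polynomials $Q_1,Q_2$, and put $W=P_1Q_2-P_2Q_1$.

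\noindent i) The function $g/f$ is analytic in $\Gamma\setminus\bs(f)$. If $r\in\bs(f)$, then $F(r)=0$ and $g/f-2sW/F$ is analytic at $r$.

\noindent ii) Inside the bands, $F\ne0$ and $g/f$ extends continuously to each side. At a band edge $E$, the polynomial $F$ has at most a simple zero, and $g/f=O(|\la-E|^{-1/2})$.

\noindent iii) If $f\in\gC_\nu$ and $g/f\to0$ at infinity, then
\begin{equation}\label{C}
\frac{g(\la)}{f(\la)}=a_0\int\frac{W(x)\,d\rho_f(x)}{\la-x}.
\end{equation}
\end{lemma}

\begin{proof}
With $g_-=Q_1+m_-Q_2$ we have
\begin{equation}\label{key}
\frac gf-\frac{g_-}{f_-}=\frac{(m_+-m_-)W}{ff_-}=\frac{2sW}{F}.
\end{equation}
The values $m_\pm(\la)$ are the roots in $\C\cup\{\infty\}$ of $\vp_qz^2-2\phi z-\vt_{q+1}$. The discriminant is $4s^2$, so these roots are distinct except at the band edges. By \eqref{F}, $F(\la)=0$ exactly when $h(\la)$ is one of them. Moreover, $g/f$ is finite wherever $m_+\ne h$; if $m_+=\infty$ at such a point, the value is $Q_2/P_2$. Likewise $g_-/f_-$ is finite wherever $m_-\ne h$.

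i) At $r\in\bs(f)$ we have $h=m_+\ne m_-$. Hence $F(r)=0$ and $g_-/f_-$ is analytic at $r$, and it remains to use \eqref{key}.

ii) Inside a band, $m_\pm$ are non-real while $h\in\R\cup\{\infty\}$. This gives the first claim. Near $E$ put $t=\sqrt{\la-E}$. If $\vp_q(E)\ne0$, then $m_+=m_+(E)+\beta t+O(t^2)$ with $\beta\ne0$, so
\[
f=f(E)+\beta P_2(E)\,t+O(t^2).
\]
The numbers $f(E)$ and $P_2(E)$ do not both vanish, because $P_1,P_2$ have no common zero. Hence $|f|\ge C|t|$ with $C>0$, while $g=O(1)$. If $\vp_q(E)=0$, then $\phi(E)=0$ and $1/m_+=\beta t+O(t^2)$ with $\beta\ne0$. The same argument for $f/m_+=P_2+P_1/m_+$ gives $|f|\ge C$, while $g=O(1/t)$. The same lower bounds hold for $f_-$. In both cases $g/f=O(1/t)$ and $|F|\ge C'|t|^2$ with $C'>0$.

iii) By i) and ii) the set $\bs(f)$ is finite. By i) and (b), $g/f$ has at most a simple pole at $r\in\bs(f)$, with residue
\[
2s(r)W(r)/\dot F(r)=a_0W(r)\rho_f(\{r\}).
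\]
By \eqref{bv} and \eqref{key}, its jump across a band is
\[
\frac gf(x+i0)-\frac gf(x-i0)=\frac{2iW(x)\Im m_+(x+i0)}{|f(x+i0)|^2}=-2\pi i\,a_0W(x)\frac{d\rho_f}{dx}.
\]
Apply Cauchy's formula outside small circles around the bound states and thin loops around the bands, and shrink the loops. By ii) the edges contribute nothing, and we obtain \eqref{C}.
\end{proof}

\subsection{The Jost function of the perturbed operator}

\begin{lemma}\label{direct}
Let $(u,v)\in\gX_\nu$, and put $f=f_0^+$, $P_1=\vt_0^+$, $P_2=\vp_0^+$. Then $f\in\gJ_\nu$, the spectral measure of $J$ is $\rho_f$, and
\begin{equation}\label{Phi}
\Phi_n=P_1\vp_n-P_2\vt_n\qquad\text{for }n>p .
\end{equation}
\end{lemma}

\begin{proof}
The Wronskian of $\vt^+,\vp^+$ equals that of $\vt,\vp$, which is $a_0$. At $n=0$ this reads
\begin{equation}\label{one}
P_1\vp_1^+-P_2\vt_1^+=1 .
\end{equation}
So $P_1,P_2$ have no common zero. Also, the solution $P_1\vp^+-P_2\vt^+$ has the initial values of $\Phi$, which proves \eqref{Phi}.

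The equation at $n=p+1$ gives $a_p\vp_p^+=a_p^0\vp_p$. Evaluate the Wronskian of $\vp^+,\Phi$ at $n=0$ and at $n=p$, and then use the recurrences for $\Phi_{p+1}$ and $\vp_{p+1}$:
\[
a_0P_2=a_p^0\vp_p\Phi_{p+1}-a_p\vp_{p+1}\Phi_p
=\vp_p\Phi_p\Bigl(\frac{a_p^0}{a_p}(\la-b_p)-\frac{a_p}{a_p^0}(\la-b_p^0)+O(\la^{-1})\Bigr).
\]
The product $\vp_p\Phi_p$ has degree $2p-2$. The bracket grows linearly if $u_p\ne0$, and it tends to $-v_p$ if $u_p=0$. Hence $\deg P_2=\nu-1$.

Applying \eqref{weyl} to both sides of $f_{p+1}^+=\psi_{p+1}$, we get $f\to\prod_{j=1}^pa_j^0/a_j>0$. This is (a).

Finally take $g=f_1^+$ in Lemma \ref{cauchy}, so that $W=1$ by \eqref{one}. By \eqref{weyl}, $g/f=a_0\int(\la-x)^{-1}d\rho(x)$. The poles of this function are real and simple, with positive residues. By Lemma \ref{cauchy} i), each $r\in\bs(f)$ is such a pole, with the same principal part as $2s/F$. Hence $r$ is real and $s(r)\dot F(r)>0$, which is (b). Now \eqref{C} shows that $\rho$ and $\rho_f$ have the same Cauchy transform. Thus $\rho_f=\rho$ and $\rho_f(\R)=1$.
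\end{proof}

\section{Inverse problem}\label{inv}

\subsection{The orthonormal polynomials}

\begin{lemma}\label{on}
Let $f\in\gJ_\nu$ and $n>p$. Then $W_n=P_1\vp_n-P_2\vt_n$ is the orthonormal polynomial of $\rho_f$ of degree $n-1$ with positive leading coefficient.
\end{lemma}

\begin{proof}
Put $k=a_1^0\cdots a_{n-1}^0$. At infinity $f\to c$, $\vp_n\sim\la^{n-1}/k$ and $\psi_n\sim a_0k\la^{-n}$. Since $\deg P_2=\nu-1<2n-1$,
\[
W_n=f\vp_n-P_2\psi_n\sim\frac ck\,\la^{n-1}.
\]
Formula \eqref{C} with $g=\psi_n$ gives
\[
\int\frac{W_n(x)\,d\rho_f(x)}{\la-x}=\frac{\psi_n}{a_0f}\sim\frac kc\,\la^{-n}.
\]
Expanding in powers of $1/\la$, we see that $\int x^jW_n\,d\rho_f$ equals $0$ for $j<n-1$ and equals $k/c$ for $j=n-1$. Hence $\int W_n^2\,d\rho_f=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{direct}, $\mathscr F$ maps $\gX_\nu$ into $\gJ_\nu$.

\medskip
\noindent{\bf Uniqueness and reconstruction.} By \eqref{Phi}, the Jost function determines $\Phi_{p+2}=W_{p+2}$ and $\Phi_{p+1}=W_{p+1}$. The monic multiples $\pi_n$ of $\Phi_n$ have degree $n-1$, and for them equation \eqref{eq} becomes \eqref{euclid}. So division of $\pi_{n+1}$ by $\pi_n$ has quotient $\la-b_n$ and remainder $-a_{n-1}^2\pi_{n-1}$. This determines $b_n$ and, for $n\ge2$, also $a_{n-1}>0$ and $\pi_{n-1}$. Descending from $n=p+1$, we recover $(u,v)$.

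\medskip
\noindent{\bf Surjection.} Let $f=P_1+m_+P_2\in\gJ_\nu$, and let $J$ be the Jacobi operator with spectral measure $\rho_f$. By Lemma \ref{on}, its orthonormal polynomials are $\Phi_n=W_n$ for $n>p$. Hence for $n\ge p+2$ the linearly independent polynomials $\Phi_{n-1},\Phi_n,\Phi_{n+1}$ satisfy both the recurrence of $J$ and that of $J^0$. The coefficients of the two recurrences must agree, so $J-J^0$ is finitely supported.

Formula \eqref{Phi} for $J$, which is trivially valid if $J=J^0$, now gives
\[
\vt_0^+\vp_n-\vp_0^+\vt_n=\Phi_n=P_1\vp_n-P_2\vt_n\qquad\text{for all large }n .
\]
The Wronskian of $\vt,\vp$ is nonzero, so $\vt_0^+=P_1$ and $\vp_0^+=P_2$. That is, $f_0^+=f$. Since $P_2\not\equiv0$, we have $J\ne J^0$, so the perturbation lies in some $\gX_{\nu'}$. By Lemma \ref{direct}, $\nu'=\deg P_2+1=\nu$. \qed

\section{Comparison with the original class}\label{comp}

Let $\Lambda$ be the two-sheeted Riemann surface of $s$, with first sheet $\Gamma$. On the second sheet, $m_+$ and $f$ continue as $m_-$ and $f_-$. Above each zero of $\vp_q$ the function $m_+$ has one pole on $\Lambda$. These poles are the states of $J^0$. Those on the second sheet, band edges excluded, are its \emph{antibound states}.

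For $f=P_1+m_+P_2$, let $\sigma(f)$ be the set of zeros of $f$ on $\Lambda$, and let $\sigma^0(f)$ be the set of states of $J^0$ at which $P_2=0$. The class $\gJ_\nu^*$ of \cite[Definition 2]{IK} is given by the following conditions.
\begin{itemize}
\item[0)] $P_1,P_2$ are real polynomials of degrees $\nu-2$ and $\nu-1$. Condition (a) holds, and $f_-\la^{-\nu}$ has a finite nonzero limit at infinity. The zeros of $f$ on the first sheet lie in the closed gaps.
\item[1)] $P_2\ne0$ on $\sigma(f)$.
\item[2)] $(-1)^{q-j}\dot F<0$ at the points of $\sigma(f)\cup\sigma^0(f)$ lying in $\gamma_j$ on the first sheet.
\item[3)] $F$ has a simple zero at the points in 2), at the band edges in $\sigma(f)$, and at all points of $\sigma^0(f)$.
\end{itemize}
For $\nu=1$ the degree of $P_1$ has to be read as $0$, since then $f_0^+=1-v_1m_+/a_0$.

\begin{proposition}\label{prop}
$\gJ_\nu^*=\{f\in\gC_\nu:\ f\text{ does not vanish at any antibound state of }J^0\}$.
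\end{proposition}

\begin{proof}
Let $f\in\gJ_\nu^*$. Near any $\la_0\in\C$, at least one of $m_\pm$ is $O(|\la-\la_0|^{-1/2})$. A common zero of $P_1,P_2$ would therefore be a zero of $f$ on $\Lambda$, contrary to 1). So $f$ has the form \eqref{F}, and (b) follows from 0) and 2). A zero of $f$ at a pole of $m_+$ forces $P_2=0$ there, and so it is excluded by 1).

Conversely, let $f\in\gC_\nu$ not vanish at any antibound state of $J^0$. At infinity $m_+\sim a_0/\la$ and $m_--m_+=-2s/\vp_q\sim\la/a_0$. This gives the growth of $f_-=f+(m_--m_+)P_2$. It also shows that $P_1=f-m_+P_2$ has degree $\nu-2$ if $\nu\ge3$ and is constant if $\nu\le2$. The constant is nonzero, by (a) if $\nu=1$ and by the absence of common zeros if $\nu=2$. The rest of 0), condition 2), and condition 3) at bound states and band edges follow from (b) and Lemma \ref{cauchy}.

Let $\mu\in\sigma^0(f)$. If $\mu$ is a band edge, then $f(\mu)=P_1(\mu)\ne0$. Otherwise $f$ is finite at $\mu$ and equals $P_1(\mu)\ne0$ at the opposite point of $\Lambda$. So $F$ has a simple zero at $\mu$ if and only if $f(\mu)\ne0$. The first property holds on the first sheet by (b), and the second holds on the second sheet by assumption. This completes 3) and proves 1) at the poles of $m_+$. At any other point, $f=P_2=0$ would imply $P_1=0$.
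\end{proof}

Both corrections are needed. First, if $f_0^+\in\gJ_\nu^*$, then $2f_0^+\in\gJ_\nu^*$. But $2f_0^+$ is not a Jost function, because its measure \eqref{rho} has mass $1/4$.

Second, take $q=2$, $a_1^0=\sqrt2$, $a_2^0=1/\sqrt2$, $b_n^0=0$, and change only $a_1^0$, to $a_1=\sqrt{3/2}$. This perturbation belongs to $\gX_2$, and
\[
\vp_2=-\vt_3=\frac{\la}{\sqrt2},\qquad 2\phi=\la^2-\frac32,\qquad
P_1=\frac{\sqrt3}{2},\qquad P_2=\frac{\la}{\sqrt6},\qquad F=\frac{\sqrt2}{3}\,\la^3 .
\]
The state of $J^0$ above $0$ lies in $\sigma^0(f_0^+)$ and is a triple zero of $F$. Thus this Jost function violates 3), although it belongs to $\gJ_2$ by Lemma \ref{direct}.

\end{document}
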